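\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,total={6.4in,9.5in}]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Z}{\mathscr{Z}_n}
\newcommand{\Sn}{\mathscr{S}_n}
\DeclareMathOperator{\SM}{SM}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\title[Families of Superminimal Surfaces from Curves with a Single Pole]
{Families of Superminimal Surfaces in Round Spheres\\from Curves with a Single Pole}
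\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Caniato's theorem on high-dimensional families of minimal surfaces in even-dimensional spheres, and extend it to all large degrees. More precisely, given $n\geq2$, a closed Riemann surface $\Sigma$ of genus $g$, and an integer $d\geq2^{n+3}(g+1)$, we show that the space of linearly full branched superminimal immersions $\Sigma\to\s^{2n}$ of degree $d$ has a non-empty open subset which is a complex manifold of dimension $2d+n^2(1-g)$. The proof counts the infinitesimal deformations of a horizontal curve in the twistor space whose affine coordinates have a pole at only one point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Superminimal immersions and twistor geometry}
Throughout, $\Sigma$ is a closed Riemann surface of genus $g$, with canonical bundle $\omega_\Sigma$, and $(\,\cdot\,,\,\cdot\,)$ is the standard complex-bilinear form on $\C^{2n+1}$. A non-constant harmonic map $\varphi:\Sigma\to\s^{2n}$ is a \emph{branched superminimal immersion} if, in local holomorphic coordinates,
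\begin{align*}
    (\partial_z^r\varphi,\partial_z^s\varphi)=0\qquad\forall\,r,s\geq1.
\end{align*}
It is \emph{linearly full} if its image spans $\R^{2n+1}$. Such a map lifts, up to the antipodal map, to a horizontal holomorphic curve in the twistor space $\Z$, and its \emph{degree} is the degree of the lift (see Section~\ref{Subsection: twistor}). We write $\SM_d^f(\Sigma,\s^{2n})$ for the space of parametrized linearly full branched superminimal immersions of degree $d$. It inherits its topology and its complex structure from the space of lifts.

The twistor description goes back to Calabi and Barbosa (see \cite{Cal67,Bar75}). Bryant used it to immerse every closed Riemann surface superminimally in $\s^4$, and Hano did the same in $\s^{2n}$ (see \cite{Bry82,Han96}). Chi--Fern\'andez--Wu and Fern\'andez studied horizontality as an explicit differential system, and Fern\'andez showed that linearly full solutions exist in large degree (see \cite{CFW99,Fer03}).

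The expected dimension of $\SM_d^f(\Sigma,\s^{2n})$ is $2d+n^2(1-g)$. For $g=0$, Fern\'andez proved that this is the actual dimension (see \cite{Fer12}). For $n=2$, Chi--Mo obtained two-sided bounds, and Chi found components of the expected dimension when $g\geq1$ and $d=8g+1+3k$, $k\geq0$ (see \cite{CM96,Chi00}). For arbitrary $n$ and $\Sigma$, Caniato recently constructed complex manifolds of this dimension in $\SM_d^f(\Sigma,\s^{2n})$, for an unbounded sequence of degrees (see \cite[Theorem~1.1]{Can26}). Related bounds on the nullity are due to Ball--Madnick (see \cite{BM26}).

\subsection{Main results and methods}
We prove Caniato's theorem in the following stronger form.

\begin{theorem}\label{Theorem: main}
Let $n\geq2$ and let $\Sigma$ be a closed Riemann surface of genus $g$. For every integer $d\geq2^{n+3}(g+1)$ there is a non-empty open subset
\begin{align*}
    X_{\Sigma,d}\subset\SM_d^f(\Sigma,\s^{2n})
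\end{align*}
which is a complex manifold with
\begin{align*}
    \dim_\C X_{\Sigma,d}=2d+n^2(1-g).
\end{align*}
The corresponding twistor lifts are cut out transversally, in the space of holomorphic maps $\Sigma\to\Z$, by the horizontality equation.
\end{theorem}

Taking $d_\ell:=2^{n+3}(g+1)+\ell$ gives \cite[Theorem~1.1]{Can26}. The additional information is that every large degree occurs, with an explicit threshold which is linear in $g$ and independent of the conformal structure.

The difficulty is to find one horizontal curve at which the linearized horizontality operator is surjective. In \cite{Can26} this curve is a branched cover of the Bor\r{u}vka sphere. The cover is produced by peak sections and quantitative transversality, and a right inverse of the operator is then built from an $\operatorname{SL}(2,\C)$-equivariant filtration by jet bundles. We use a different curve, and we bound the kernel of the operator instead of inverting it. None of the tools just listed is needed.

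In an affine chart of $\Z$, a horizontal curve is given by functions $a_1,\ldots,a_n$ together with primitives of the forms $a_i\,da_j$. We choose the $a_j$ one at a time, with a pole of order $m_j$ at a fixed point $p$ and no other poles. Each choice is a linear problem, solved in Section~2. In Section~3 we show that the resulting curve has degree $d=m_1+\cdots+m_n$, and that it passes through the origin of the opposite chart at $p$. The main observation, in Section~4, is that $d+\binom n2$ linear conditions at $p$ force an infinitesimal deformation to respect the pole orders $m_j$. Deformations of this kind are counted by the linear algebra of Section~2. The resulting upper bound for the kernel equals the lower bound given by Riemann--Roch, so all obstructions vanish.

Several ingredients are borrowed. The affine form of the horizontality equation, and the use of meromorphic functions to solve it, are classical (see \cite{Bry82,Han96,CFW99,Fer03}); we claim no novelty for the existence of horizontal curves. Killing periods by varying one coordinate function is standard for Legendrian curves, where it is done by Runge--Mergelyan approximation (see \cite{AFL17,AFL21}). Lemma~\ref{Lemma: periods} is an effective version, which uses the Wronskian as in the theory of Weierstrass points. The concluding application of the implicit function theorem is the usual one, as in \cite{Can26}. Our contribution is the choice of base curve together with the count in Proposition~\ref{Proposition: kernel}. Apart from the duality theorems and Riemann--Roch, the proof relies only on the classical facts stated in Sections~\ref{Subsection: twistor} and~\ref{Subsection: proof}.

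\subsection{Related open problems}
Caniato conjectures that, for large $d$, every component of $\SM_d^f(\Sigma,\s^{2n})$ has the expected dimension (see \cite[Conjecture~1.2]{Can26}). Theorem~\ref{Theorem: main} provides one such component in each large degree and says nothing about the others. The linear growth of our threshold in $g$ cannot be improved, since the expected dimension is negative for $2d<n^2(g-1)$. We do not know its optimal dependence on $n$.

\section{Meromorphic functions with prescribed periods}
This section contains the function theory needed both to construct the base curve and to count its deformations. Fix a point $p\in\Sigma$ and a holomorphic coordinate $z$ centred at $p$, and set
\begin{align*}
    U:=\Sigma\smallsetminus\{p\},\qquad R_m:=H^0\big(\mathcal O_\Sigma(mp)\big).
\end{align*}
Thus $R_m$ consists of the holomorphic functions on $U$ with a pole of order at most $m$ at $p$. By Riemann--Roch, $\dim R_m=m+1-g$ for $m\geq2g-1$. We denote by $[\beta]\in H^1(U,\C)\cong\C^{2g}$ the de Rham class of a holomorphic $1$-form $\beta$ on $U$.

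\begin{lemma}\label{Lemma: periods}
Let $j\geq2$, and let $a_1,\ldots,a_{j-1}$ be holomorphic functions on $U$ with poles of exact orders $0<m_1<\cdots<m_{j-1}$ at $p$. If $m\geq m_1+\cdots+m_{j-1}+gj(j+1)$, then the linear map
\begin{align*}
    R_m\to H^1(U,\C)^{j-1},\qquad u\mapsto\big([u\,da_i]\big)_{i<j}
\end{align*}
is surjective.
\end{lemma}

\begin{proof}
Consider a linear functional on $H^1(U,\C)^{j-1}$ which vanishes on the image. By Poincar\'e duality it has the form $([\beta_i])\mapsto\sum_i\int_U\eta_i\wedge\beta_i$, where the $\eta_i$ are smooth closed $1$-forms with compact support in $U$. It suffices to show that all periods of the $\eta_i$ vanish. Indeed, each $\eta_i$ then has a primitive on $U$, which is constant near $p$ and can therefore be taken with compact support. The functional is then zero by Stokes' theorem.

By assumption, the $2$-form $\mu:=\sum_i\eta_i\wedge da_i$ satisfies $\int_\Sigma u\mu=0$ for all $u\in R_m$. By Serre duality, its Dolbeault class in $H^1(\omega_\Sigma(-mp))\cong R_m^\vee$ vanishes. Hence $\mu=\bar\partial\sigma=d\sigma$ for a smooth $(1,0)$-form $\sigma$ on $\Sigma$ which, near $p$, is holomorphic and $O(z^m)\,dz$. On the universal cover of $U$, write $\eta_i=df_i$ and set
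\begin{align*}
    \tau:=\sigma-\sum_{i<j}f_i\,da_i.
\end{align*}
This $(1,0)$-form is closed, hence holomorphic. A deck transformation $\gamma$ acts on it by
\begin{align}\label{Equation: monodromy}
    \gamma^*\tau=\tau-\sum_{i<j}\Big(\int_\gamma\eta_i\Big)\,da_i.
\end{align}

Recall that the Wronskian $\det\big(h_k^{(s-1)}\big)_{1\leq k,s\leq j}\,(dz)^{j(j+1)/2}$ of $j$ holomorphic forms $h_k\,dz$ does not depend on the local coordinate. By \eqref{Equation: monodromy}, the Wronskian $W$ of $da_1,\ldots,da_{j-1},\tau$ descends to a holomorphic section of $\omega_\Sigma^{j(j+1)/2}$ over $U$. Near $p$ the $f_i$ are locally constant, so there we may replace $\tau$ by $\sigma$ in $W$. Thus $W$ is meromorphic at $p$, and
\begin{align*}
    \ord_pW\geq m-\sum_{i<j}(m_i+1)-\frac{j(j-1)}2>(g-1)j(j+1)=\deg\omega_\Sigma^{j(j+1)/2}.
\end{align*}
It follows that $W\equiv0$. The $da_i$ are linearly independent over $\C$, because their pole orders are distinct. Hence $\tau$ is a constant linear combination of them, and so $\gamma^*\tau=\tau$ for all $\gamma$. By \eqref{Equation: monodromy} and linear independence, every period $\int_\gamma\eta_i$ vanishes.
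\end{proof}

From now on we fix $d\geq2^{n+3}(g+1)$ and integers $m_1,\ldots,m_n$ such that
\begin{align}\label{Equation: orders}
    m_1+\cdots+m_n=d,\qquad m_j\geq m_1+\cdots+m_{j-1}+(g+1)j(j+1)\qquad\forall\,j=1,\ldots,n.
\end{align}
Such integers exist. If all the inequalities are equalities, the partial sums satisfy the recursion $s_j=2s_{j-1}+(g+1)j(j+1)$ with $s_0=0$, so
\begin{align*}
    s_n=2^n(g+1)\sum_{j=1}^n\frac{j(j+1)}{2^j}<2^{n+3}(g+1),
\end{align*}
and it remains to increase $m_n$. Note that $2g<m_1<\cdots<m_n$.

\begin{proposition}\label{Proposition: functions}
There exist $a_j\in R_{m_j}$, $j=1,\ldots,n$, with $a_j=z^{-m_j}(1+O(z))$ and with the following properties.
\begin{enumerate}[(i)]
    \item All the forms $a_i\,da_j$ are exact on $U$.
    \item The vector space
    \begin{align*}
        K:=\Big\{u\in R_{m_1}\oplus\cdots\oplus R_{m_n}\,:\,[u_j\,da_i-u_i\,da_j]=0\quad\forall\,i<j\Big\}
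    \end{align*}
    has dimension $d+n(1-g)-gn(n-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the $a_i$ with $i<j$ have been chosen. Since $m_j>2g$, some element of $R_{m_j}$ has leading term $z^{-m_j}$. By Lemma~\ref{Lemma: periods} with $m=m_j-1$, we can subtract from it an element of $R_{m_j-1}$ so that the difference $a_j$ satisfies $[a_j\,da_i]=0$ for all $i<j$. For $j=1$ no correction is needed. Since $a_i\,da_j=d(a_ia_j)-a_j\,da_i$, assertion (i) follows.

The space $K$ is the kernel of a linear map from $\bigoplus_jR_{m_j}$ to $\bigoplus_jH^1(U,\C)^{j-1}$. Its $j$-th component involves only $u_1,\ldots,u_j$, and depends on $u_j$ through the surjection $u_j\mapsto([u_j\,da_i])_{i<j}$. The map is therefore block triangular with surjective diagonal blocks, hence surjective. Its domain has dimension $d+n(1-g)$ and its target has dimension $2g\binom n2$, which proves (ii).
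\end{proof}

\section{Horizontal curves with a single pole}
We now turn the functions $a_j$ into a horizontal holomorphic curve of degree $d$, after recalling the necessary twistor geometry.

\subsection{Twistor spaces and affine charts}\label{Subsection: twistor}
The facts in this paragraph and the next are classical (see \cite{Cal67,Bar75,Han96,Fer03}, and the exposition in \cite[Sections~2 and~3]{BM26}). The \emph{twistor space} $\Z$ is the projective manifold of totally isotropic $n$-planes $P\subset\C^{2n+1}$. The \emph{twistor projection} $\pi:\Z\to\s^{2n}$ sends $P$ to the real unit vector orthogonal to $P\oplus\overline P$, with sign fixed by orientation. Thus
\begin{align}\label{Equation: splitting}
    \C^{2n+1}=P\oplus\overline P\oplus\C\,\pi(P),\qquad P^\perp=P\oplus\C\,\pi(P),
\end{align}
where $\perp$ refers to the bilinear form. The tautological bundle $\Sn$ satisfies $\det\Sn^\vee\cong\mathcal O_{\Z}(2)$, where $\mathcal O_{\Z}(1)$ is the ample generator of the Picard group. The \emph{degree} of a holomorphic map $\psi:\Sigma\to\Z$ is $\deg\psi^*\mathcal O_{\Z}(1)$. Viewing tangent vectors at $P$ as maps $A:P\to\C^{2n+1}/P$, and setting $q(A)(v,w):=(v,Aw)$, we have the holomorphic exact sequence
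\begin{align}\label{Equation: tangent sequence}
    0\to\Sn^\vee\otimes(\Sn^\perp/\Sn)\to T^{1,0}\Z\xrightarrow{\ q\ }\wedge^2\Sn^\vee\to0.
\end{align}
We call $\psi$ \emph{horizontal} if $q(d\psi)=0$, that is, if derivatives of local sections of $\psi^*\Sn$ lie in $\psi^*\Sn^\perp$.

The \emph{twistor correspondence} consists of two statements. If $\psi$ is a non-constant horizontal holomorphic curve, then $\pi\circ\psi$ is a branched superminimal immersion. If $\varphi$ is a linearly full branched superminimal immersion, then exactly one horizontal holomorphic curve $\psi$ satisfies $\pi\circ\psi\in\{\varphi,-\varphi\}$. Let $\HH_d^f(\Sigma,\Z)$ be the space of horizontal holomorphic curves of degree $d$ with linearly full projection. Then
\begin{align}\label{Equation: correspondence}
    \HH_d^f(\Sigma,\Z)\times\{\pm1\}\to\SM_d^f(\Sigma,\s^{2n}),\qquad(\psi,\varepsilon)\mapsto\varepsilon\,\pi\circ\psi
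\end{align}
is a bijection. As in \cite{Can26}, we give the target the structure of the domain.

Choose complex linear coordinates $(x,t,y)\in\C^n\times\C\times\C^n$ on $\C^{2n+1}$ in which the bilinear form is $tt'-x^Ty'-y^Tx'$. The isotropic planes on which $x$, respectively $y$, is an isomorphism form two charts of $\Z$. They are the column spans of the matrices
\begin{align*}
    F=\begin{pmatrix}I\\a^T\\M\end{pmatrix},\quad M+M^T=aa^T,
    \qquad\mbox{and}\qquad
    G=\begin{pmatrix}N\\b^T\\I\end{pmatrix},\quad N+N^T=bb^T,
\end{align*}
where $a,b\in\C^n$ are column vectors and $M,N$ are $n\times n$ matrices. On the overlap,
\begin{align}\label{Equation: transition}
    N=M^{-1},\qquad b^T=a^TN.
\end{align}
The columns satisfy $(F_i,dF_j)=a_i\,da_j-dM_{ij}$ and $(G_i,dG_j)=b_i\,db_j-dN_{ij}$. So, in the frames $F$ and $G$, the form $q(d\psi)$ is given by the skew-symmetric matrices
\begin{align}\label{Equation: horizontality}
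    a\,da^T-dM\qquad\mbox{and}\qquad b\,db^T-dN.
\end{align}

\subsection{Construction of the base curve}
Let $a=(a_1,\ldots,a_n)^T$ be given by Proposition~\ref{Proposition: functions}. For $i<j$, let $M_{ij}$ be a primitive of $a_i\,da_j$ on $U$, and put $M_{ji}:=a_ia_j-M_{ij}$ and $M_{ii}:=a_i^2/2$. Then $M+M^T=aa^T$ and $dM=a\,da^T$. Hence $(a,M)$ defines a horizontal holomorphic map $\psi:U\to\Z$ with values in the first chart. Near $p$, set
\begin{align*}
    D:=\diag(z^{m_1},\ldots,z^{m_n}),\qquad\widehat a:=Da,\qquad\widehat M:=DMD.
\end{align*}

\begin{proposition}\label{Proposition: base curve}
The following statements hold.
\begin{enumerate}[(i)]
    \item $\widehat a$ and $\widehat M$ are holomorphic at $p$, and $\widehat M(p)$ is invertible. The map $\psi$ extends holomorphically to $p$, where it lies in the second chart and satisfies $b_i=O(z^{m_i})$.
    \item $\psi\in\HH_d^f(\Sigma,\Z)$.
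    \item $H^1(\omega_\Sigma\otimes\psi^*{\wedge^2}\Sn^\vee)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: extension and degree}. Integrating $a_i\,da_j$ near $p$ gives
\begin{align*}
    M_{ij}=\frac{m_j}{m_i+m_j}\,z^{-m_i-m_j}\,(1+O(z)).
\end{align*}
So $\widehat a$ and $\widehat M$ are holomorphic, and $\widehat M_{ij}(p)=m_j/(m_i+m_j)$. The matrix with entries $1/(m_i+m_j)$ is the Gram matrix of the linearly independent functions $s^{m_i-1/2}$ in $L^2(0,1)$. Hence $\widehat M(p)$ is invertible. By \eqref{Equation: transition},
\begin{align*}
    N=D\widehat M^{-1}D,\qquad b^T=\widehat a^{\,T}\widehat M^{-1}D,
\end{align*}
which proves (i). The extension is horizontal by continuity. The form $x_1\wedge\cdots\wedge x_n$ restricts to a holomorphic section of $\det\psi^*\Sn^\vee$. It takes the value $1$ on the frame $F$ over $U$, and the value $\det N=z^{2d}/\det\widehat M$ on the frame $G$ near $p$. Thus $\deg\psi^*\Sn^\vee=2d$, and $\psi$ has degree $d$.

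\medskip
\noindent
\textbf{Step 2: linear fullness and vanishing}. We first note that
\begin{align}\label{Equation: no constant vector}
    \bigcap_{\zeta\in\Sigma}\psi(\zeta)=\{0\}.
\end{align}
Indeed, a vector in the intersection equals $(\lambda,a^T\lambda,M\lambda)$ throughout $U$, for a fixed $\lambda\in\C^n$. Then $a^T\lambda$ is constant, and $\lambda=0$ because the $a_i$ have distinct positive pole orders.

Suppose that $v\in\R^{2n+1}$ is orthogonal to the image of $\varphi:=\pi\circ\psi$. By \eqref{Equation: splitting}, $v=w+\overline w$ for a smooth section $w$ of $\psi^*\Sn$. Therefore $\bar\partial w+\overline{\partial w}=0$. The first term takes values in $\psi$, by holomorphicity. The second takes values in $\overline\psi\oplus\C\varphi$, by horizontality. So both vanish, and $w:\Sigma\to\C^{2n+1}$ is constant. By \eqref{Equation: no constant vector}, $w=0$ and hence $v=0$. This completes the proof of (ii).

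Finally, a holomorphic section of $\psi^*{\wedge^2}\Sn$ is a constant element of $\wedge^2\C^{2n+1}$. Its contraction with any linear form lies in every $\psi(\zeta)$, so the section is zero by \eqref{Equation: no constant vector}. Serre duality gives (iii).
\end{proof}

\section{Regular families of superminimal immersions}
We show that the curve $\psi$ just constructed is a regular point of the space of horizontal holomorphic curves, and deduce Theorem~\ref{Theorem: main}.

\subsection{The kernel of the linearized horizontality operator}
Set $E:=\psi^*T^{1,0}\Z$ and $V:=\psi^*{\wedge^2}\Sn^\vee$. Since $q(d\psi)=0$, the linearization of the map $\phi\mapsto q(d\phi)$ at $\psi$ does not depend on charts or frames. It defines a linear map
\begin{align*}
    L_\psi:H^0(E)\to H^0(\omega_\Sigma\otimes V).
\end{align*}
A section $\xi\in H^0(E)$ is represented by a holomorphic pair $(\dot a,\dot M)$ on $U$ and by a holomorphic pair $(\dot b,\dot N)$ near $p$. These satisfy
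\begin{align}\label{Equation: linearized isotropy}
    \dot M+\dot M^T=\dot aa^T+a\dot a^T,\qquad\dot N+\dot N^T=\dot bb^T+b\dot b^T.
\end{align}
By \eqref{Equation: horizontality}, the equation $L_\psi\xi=0$ reads
\begin{align}\label{Equation: linearized horizontality}
    d\dot M_{ij}=\dot a_i\,da_j+a_i\,d\dot a_j,\qquad d\dot N_{ij}=\dot b_i\,db_j+b_i\,d\dot b_j.
\end{align}

\begin{proposition}\label{Proposition: kernel}
We have $\dim\ker L_\psi\leq2d+n^2(1-g)$.
\end{proposition}

\begin{proof}
Since $b(p)=0$, the matrix $\dot N(p)$ is skew-symmetric by \eqref{Equation: linearized isotropy}. Therefore the conditions
\begin{align*}
    \dot N(p)=0,\qquad\dot b_i=O(z^{m_i})\qquad\forall\,i=1,\ldots,n
\end{align*}
define a subspace $T_0\subset\ker L_\psi$ of codimension at most $\binom n2+d$. Let $\xi\in T_0$.

\medskip
\noindent
\textbf{Step 1: the pole orders of $\dot a$}. Both $b_i$ and $\dot b_i$ are $O(z^{m_i})$. The second equation in \eqref{Equation: linearized horizontality}, together with $\dot N(p)=0$, gives $\dot N_{ij}=O(z^{m_i+m_j})$. Hence $\dot b^TD^{-1}$ and $D^{-1}\dot ND^{-1}$ are holomorphic at $p$. Linearizing \eqref{Equation: transition} yields $\dot a^T=(\dot b^T-a^T\dot N)M$, that is,
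\begin{align*}
    \dot a^TD=\big(\dot b^TD^{-1}-\widehat a^{\,T}D^{-1}\dot ND^{-1}\big)\widehat M.
\end{align*}
The right-hand side is holomorphic at $p$. Thus $\dot a_i\in R_{m_i}$ for every $i$.

\medskip
\noindent
\textbf{Step 2: the count}. By the first equation in \eqref{Equation: linearized horizontality},
\begin{align*}
    \dot a_j\,da_i-\dot a_i\,da_j=d\big(a_i\dot a_j-\dot M_{ij}\big)\qquad\mbox{on }\,U.
\end{align*}
So $\xi\mapsto\dot a$ maps $T_0$ into the space $K$ of Proposition~\ref{Proposition: functions}. If $\dot a=0$, then $\dot M$ is constant by \eqref{Equation: linearized horizontality} and skew-symmetric by \eqref{Equation: linearized isotropy}. Hence $\dim T_0\leq\dim K+\binom n2$, and
\begin{align*}
    \dim\ker L_\psi\leq d+n(n-1)+\dim K=2d+n(1-g)+n(n-1)(1-g)=2d+n^2(1-g).
\end{align*}
This is the required bound.
\end{proof}

\subsection{Proof of the main statement}\label{Subsection: proof}
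We use two standard facts of deformation theory. First, if $H^1(E)=0$, then the holomorphic maps $\Sigma\to\Z$ near $\psi$ form a complex manifold $\mathcal U$ with $T_\psi\mathcal U=H^0(E)$, and the evaluation map on $\Sigma\times\mathcal U$ is holomorphic (see \cite[I.2.16 and II.1.7]{Kol96}). Second, if also $H^1(\omega_\Sigma\otimes V)=0$, then after shrinking $\mathcal U$ the spaces $H^0(\omega_\Sigma\otimes\phi^*{\wedge^2}\Sn^\vee)$, $\phi\in\mathcal U$, form a holomorphic vector bundle, namely the direct image from $\Sigma\times\mathcal U$ (see \cite[III.12]{Har77}).

\begin{proof}[Proof of Theorem~\ref{Theorem: main}]
The line bundle $\Sn^\perp/\Sn$ is smoothly trivial by \eqref{Equation: splitting}. So, by \eqref{Equation: tangent sequence}, the kernel of $E\to V$ has rank $n$ and degree $2d$. Since $V$ has rank $\binom n2$, Riemann--Roch gives
\begin{align*}
    \chi(E)=\chi(V)+2d+n(1-g),\qquad\chi(\omega_\Sigma\otimes V)=\chi(V)+n(n-1)(g-1).
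\end{align*}
Subtracting, and using $H^1(\omega_\Sigma\otimes V)=0$ from Proposition~\ref{Proposition: base curve}(iii), we obtain
\begin{align*}
    \dim\ker L_\psi&=h^0(E)-h^0(\omega_\Sigma\otimes V)+\dim\coker L_\psi\\
    &=2d+n^2(1-g)+h^1(E)+\dim\coker L_\psi.
\end{align*}
Comparison with Proposition~\ref{Proposition: kernel} shows that $H^1(E)=0$, that $L_\psi$ is surjective, and that its kernel has dimension $2d+n^2(1-g)$.

Both facts above now apply. The map $\phi\mapsto q(d\phi)$ is a holomorphic section of a vector bundle over $\mathcal U$. It vanishes exactly at the horizontal maps, and its differential at $\psi$ is the surjection $L_\psi$. By the implicit function theorem, after shrinking $\mathcal U$, it is transverse to the zero section and its zero set $Y\ni\psi$ is a complex manifold of dimension $2d+n^2(1-g)$. The degree is locally constant, and linear fullness of $\pi\circ\phi$ is an open condition on $\phi$. By Proposition~\ref{Proposition: base curve}(ii), a further shrinking makes $Y$ an open subset of $\HH_d^f(\Sigma,\Z)$. By \eqref{Equation: correspondence}, the set
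\begin{align*}
    X_{\Sigma,d}:=\{\pi\circ\phi\,:\,\phi\in Y\}
\end{align*}
is open in $\SM_d^f(\Sigma,\s^{2n})$ and biholomorphic to $Y$.
\end{proof}

\begin{remark}
When $g=0$ there are no periods, and \eqref{Equation: orders} can be replaced by any choice of integers $0<m_1<\cdots<m_n$ with sum $d$. The proof then covers every $d\geq n(n+1)/2$, which is the full range of degrees of linearly full minimal two-spheres in $\s^{2n}$ (see \cite{Bar75}).
\end{remark}

\end{document}
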